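\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\f}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\M}{\mathcal{BM}}
\newcommand{\one}{\mathds{1}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Ideal flow around small disks]{An elementary proof of the homogenization limit for 2D ideal flow around small disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of a theorem of Lacave, Lopes Filho and Nussenzveig Lopes on the 2D Euler equations outside many small disks. If the circulations around the disks, viewed as point masses, converge to a measure $\mu$, then a subsequence of the flows converges to a solution in the plane whose vorticity $\om$ is carried by the velocity with curl $\om+\mu$. The proof rests on one energy estimate, which compares the exterior velocity with the full-plane Biot-Savart field of the vorticity and of point vortices at the centers. It also gives an explicit condition on the radii.
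\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article deals with a planar ideal fluid moving among many small circular obstacles. By Kelvin's theorem each obstacle keeps its initial circulation, and from a distance it acts as a point vortex which cannot move. Lacave, Lopes Filho and Nussenzveig Lopes \cite{LLL} proved that, for small enough obstacles, the limit of these vortices is the only trace that the obstacles leave on the flow. Our aim is to give an elementary proof of their theorem.

To be precise, for each $k\geq1$ we are given $n_k\geq 1$ distinct points $z_j^k$, real numbers $\g_j^k$ and a radius $\e_k$ so small that the closures of the disks $B_j^k:=B(z_j^k,\e_k)$ are disjoint. We set
\[
\Omega^k:=\R^2\setminus\bigcup_{j=1}^{n_k}\overline{B_j^k},\qquad
\mu_k:=\sum_{j=1}^{n_k}\g_j^k\,\delta_{z_j^k},\qquad
d_k:=\min\Big(1,\ \min_{j\neq l}|z_j^k-z_l^k|\Big),
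\]
with $d_k=1$ if $n_k=1$. On each circle, $\hat n$ is the unit normal pointing away from the center and $\hat\tau=\hat n^\perp$. In vorticity form, the Euler equations in $\Omega^k$ are
\begin{equation}\label{euler}
\left\lbrace\begin{aligned}
&\pd_t\om^k+u^k\cdot\na\om^k=0 &&\text{in }(0,\infty)\times\Omega^k\\
&\div u^k=0,\quad \curl u^k=\om^k &&\text{in }[0,\infty)\times\Omega^k\\
&u^k\cdot\hat n=0 &&\text{on }[0,\infty)\times\pd\Omega^k\\
&\textstyle\oint_{\pd B_j^k}u^k\cdot\hat\tau\,ds=\g_j^k &&\text{for }t\geq0,\ j=1,\dots,n_k\\
&\textstyle\lim_{|x|\to\infty}u^k(t,x)=0 &&\text{for }t\geq0\\
&\om^k(0,\cdot)=\om_0^k &&\text{in }\Omega^k.
\end{aligned}\right.
\end{equation}
For $\om_0^k\in C_c^\infty(\R^2)$ this system has a unique global classical solution, by a theorem of Kikuchi \cite{Kikuchi}. We extend $u^k$ and $\om^k$ by zero inside the disks. We write $\M(\R^2)$ for the space of bounded real Radon measures. It is the dual of $C_0(\R^2)$, the continuous functions vanishing at infinity.

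The result to be proved is the following.

\begin{theorem}\label{main}
Let $p_0\in(2,\infty]$ and $R_0>0$. Assume that $\om_0^k\in C_c^\infty(B(0,R_0))$, that $z_j^k\in B(0,R_0)$, and that
\[
\om_0^k\rightharpoonup\om_0\ \text{ weakly in }L^{p_0}(\R^2),\qquad
\mu_k\rightharpoonup\mu\ \text{ weak-$*$ in }\M(\R^2)
\]
(weak-$*$ convergence of $\om_0^k$ is enough if $p_0=\infty$). Choose any radii such that
\begin{equation}\label{radii}
0<\e_k\leq \frac{d_k}4\qquad\text{and}\qquad \frac{\sqrt{n_k}\,\e_k}{d_k}\to0 .
\end{equation}
Then there are $u\in\bigcap_{p<2}L^p_{\loc}(\R_+\times\R^2)$ and $\om\in L^\infty(\R_+;L^1\cap L^{p_0}(\R^2))$ such that, along a subsequence, the solutions of \eqref{euler} satisfy:
\begin{itemize}
\item[(a)] $u^k\to u$ strongly in $L^p_{\loc}(\R_+\times\R^2)$ for all $p\in[1,2)$;
\item[(b)] $\om^k\rightharpoonup\om$ weak-$*$ in $L^\infty(\R_+;L^q(\R^2))$ for all $q\in[1,p_0]$;
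\item[(c)] $(u,\om)$ is a distributional solution of
\[
\left\lbrace\begin{aligned}
&\pd_t\om+u\cdot\na\om=0 &&\text{in }(0,\infty)\times\R^2\\
&\div u=0,\quad\curl u=\om+\mu &&\text{in }[0,\infty)\times\R^2\\
&\textstyle\lim_{|x|\to\infty}u(t,x)=0 &&\text{for }t\geq0\\
&\om(0,\cdot)=\om_0 &&\text{in }\R^2.
\end{aligned}\right.
\]
\end{itemize}
\end{theorem}

In (b) the test functions range over $L^1(\R_+;L^{q'}(\R^2))$, including when $q=1$. In (c) the transport equation and its initial condition mean that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\R^2}\om\,(\pd_t\f+u\cdot\na\f)\,dx\,dt+\int_{\R^2}\om_0\,\f(0,\cdot)\,dx=0
\end{equation}
for all $\f\in C_c^\infty([0,\infty)\times\R^2)$.

The conclusion of \cite[Theorem 1.1]{LLL} is that (a)--(c) hold for some sequence $\e_k\to0$. This follows from Theorem~\ref{main} by taking $\e_k=d_k/(4k\sqrt{n_k})$.

The small obstacle limit for ideal flow goes back to Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILL03}, for a single obstacle, and to Lopes Filho \cite{Lopes}, for one shrinking hole in a bounded domain. Glass and Sueur \cite{GS} treat a fixed number of moving bodies with circulation in a bounded domain, by a method of reflections. When all circulations vanish, Bonnaillie-No\"el, Lacave and Masmoudi \cite{BLM} and Lacave and Masmoudi \cite{LM} allow many obstacles of prescribed size. They build a corrector from the Green's function of one obstacle and conclude by the $L^2$ orthogonality of the Leray projection. The critical regime, again without circulation, is studied in \cite{HLW,DG}.

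To our knowledge, the only earlier proof of the theorem with general circulations is the original one. It expands the velocity by means of the Dirichlet Green's function, the harmonic measures and a basis of harmonic fields of $\Omega^k$. These pieces are compared with correctors built by the method of images. The harmonic fields are the hard part: they are handled by an inversion of the domain, the maximum principle and a bound on the inverse of a period matrix. The orthogonality argument is set aside for them because a point vortex is not locally square integrable, see \cite[Section 5.4]{LLL}.

Our observation is that only the \emph{error} needs to have finite energy. We subtract from $u^k$ the whole full-plane field generated by $\om^k+\mu_k$. The difference has no divergence, no curl and no circulation. Moreover, the vortex at $z_j^k$ is tangent to $\pd B_j^k$, so the normal component of the difference on that circle is the trace of a field which stays bounded as the radius shrinks. A cut-off of its stream function removes this trace at an energy cost of order $\e_k^2$ per disk. This one estimate replaces Section 2 and Propositions 3.2 and 3.3 of \cite{LLL}. We need no formula for the velocity in an exterior domain, and neither the Calder\'on-Zygmund nor the Hardy-Littlewood-Sobolev inequality.

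The individual tools are known. The energy step is Dirichlet's principle, equivalent to the orthogonality used in \cite{BLM,LM} and in \cite[Section 3.3]{LLL}. Cutting off a normalized stream function at the scale of the obstacle is a device from the vanishing viscosity problem \cite{ILL09}. The tangency of a vortex to its own circle also enters the corrector of \cite{LLL}, and our compactness argument in time has the same outline as \cite[Section 4]{LLL}.

The rest of the article has four sections. Section~\ref{sect prelim} records elementary properties of the Biot-Savart kernel. Section~\ref{sect fixed} contains the energy estimate, and Section~\ref{sect time} deduces Theorem~\ref{main} from it. Section~\ref{sect final}, which is not needed for the proof, relaxes condition \eqref{radii}.

\medskip

{\it Notation:} $\R_+=[0,\infty)$, $(a,b)^\perp=(-b,a)$, $\na^\perp=(-\pd_2,\pd_1)$, and $q'$ is the conjugate exponent of $q$. We put $\|f\|_{L^1\cap L^{p_0}}=\max(\|f\|_{L^1},\|f\|_{L^{p_0}})$, which dominates $\|f\|_{L^q}$ for $1\leq q\leq p_0$. Constants $C$ never depend on $k$ or $t$.

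\section{Preliminaries on the Biot-Savart kernel}\label{sect prelim}

Let
\[
K(x):=\frac{x^\perp}{2\pi|x|^2}=\na^\perp\Big(\frac1{2\pi}\ln|x|\Big).
\]
Since $\div K=0$ and $\curl K=\delta_0$, we have $\div (K*\nu)=0$ and $\curl (K*\nu)=\nu$ in the sense of distributions, for every $\nu\in\M(\R^2)$.

\begin{lemma}\label{kernel}
Let $p\in[1,2)$ and $R>0$.
\begin{itemize}
\item[(i)] If $f\in L^1\cap L^{p_0}(\R^2)$, then $K*f\in C_0(\R^2)$ and $|K|*|f|\leq C_{p_0}\|f\|_{L^1\cap L^{p_0}}$ everywhere.
\item[(ii)] If $\nu\in\M(\R^2)$, then $\|K*\nu\|_{L^p(B(0,R))}\leq C_{p,R}\|\nu\|_{\M}$.
\item[(iii)] If $\nu_k\rightharpoonup\nu$ weak-$*$ in $\M(\R^2)$, then $K*\nu_k\to K*\nu$ in $L^p(B(0,R))$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r>0$ let $K_r(x):=x^\perp/(2\pi\max(|x|,r)^2)$. Then
\[
K_r\in C_0(\R^2),\qquad \|K-K_r\|_{L^p(\R^2)}\leq C_p\,r^{2/p-1}.
\]
As $p_0'<2$, H\"older's inequality with $r=1$ gives the bound in (i). It also shows that $K*f$ is the uniform limit, as $r\to0$, of the functions $K_r*f\in C_0(\R^2)$. Next, Minkowski's inequality gives
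\[
\|K*\nu\|_{L^p(B(0,R))}\leq C_p\,r^{2/p-1}\|\nu\|_{\M}+\|K_r*\nu\|_{L^p(B(0,R))},
\]
and (ii) follows with $r=1$. For (iii), apply this inequality to $\nu_k-\nu$, which is bounded in $\M(\R^2)$. For fixed $r$, the functions $K_r*(\nu_k-\nu)$ are uniformly bounded and tend to zero pointwise. We let $k\to\infty$ and then $r\to0$.
\end{proof}

\section{The velocity at a fixed time}\label{sect fixed}

In this section we drop the index $k$. Thus $\Omega$ is the exterior of $n$ disks $B_j=B(z_j,\e)$ whose centers are at least $d$ apart. Let $f$ be a bounded, compactly supported function vanishing outside $\Omega$, and let $u\in C(\overline\Omega;\R^2)$ satisfy
\begin{equation}\label{elliptic}
\left\lbrace\begin{aligned}
&\div u=0,\quad\curl u=f &&\text{in }\Omega\\
&u\cdot\hat n=0 &&\text{on }\pd\Omega\\
&\textstyle\oint_{\pd B_j}u\cdot\hat\tau\,ds=\g_j &&\text{for }j=1,\dots,n\\
&u(x)\to0 &&\text{as }|x|\to\infty.
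\end{aligned}\right.
\end{equation}

\begin{proposition}\label{key}
If $\e\leq d/4$, then the field $w:=u-K*f-\sum_j\g_jK(\cdot-z_j)$ satisfies
\[
\|w\|_{L^2(\Omega)}\leq C\sqrt n\,\e\,\Big(\|f\|_{L^1\cap L^{p_0}}+\frac1d\sum_{j=1}^n|\g_j|\Big),
\]
where $C$ depends only on $p_0$.
\end{proposition}

\begin{proof}
{\bf Step 1: the flow near one disk.}
The disks $D_j:=B(z_j,2\e)$ are disjoint, and $|x-z_l|\geq d/2$ for $x\in D_j$ and $l\neq j$. By Lemma~\ref{kernel}(i), the field
\[
b_j:=K*f+\sum_{l\neq j}\g_lK(\cdot-z_l)
\]
is continuous in $D_j$, and
\[
L_j:=\sup_{D_j}|b_j|\leq C\|f\|_{L^1\cap L^{p_0}}+\frac1{\pi d}\sum_{l=1}^n|\g_l|.
\]
It is divergence free in $D_j$ and curl free in $B_j$, so its flux and its circulation on $\pd B_j$ vanish. Write $b_j=\na^\perp\psi_j$ with $\psi_j\in C^1(D_j)$ and $\psi_j(z_j)=0$. Then $|\psi_j|\leq2\e L_j$ in $D_j$.

On $\pd B_j$, both $u$ and $\g_jK(\cdot-z_j)$ are tangent and have circulation $\g_j$. Their difference is $w+b_j$. Hence
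\begin{equation}\label{boundary}
(w+b_j)\cdot\hat n=0\ \text{ on }\pd B_j,\qquad
\oint_{\pd B_j}w\cdot\hat n\,ds=\oint_{\pd B_j}w\cdot\hat\tau\,ds=0 .
\end{equation}

\medskip
{\bf Step 2: a stream function for $w$.}
The field $w$ is continuous on $\overline\Omega$, is divergence and curl free in $\Omega$, and tends to zero at infinity. So $F:=w_1-\mathrm{i}w_2$ is holomorphic in $\Omega$. By \eqref{boundary},
\[
\oint_{\pd B_j}F\,dz=\oint_{\pd B_j}(w\cdot\hat\tau+\mathrm{i}\,w\cdot\hat n)\,ds=0\qquad\text{for all }j.
\]
Therefore $F$ has a single-valued primitive $H$ in $\Omega$, and its Laurent series at infinity has no term in $1/z$. The function $h:=-\operatorname{Im}H\in C^1(\overline\Omega)$ is harmonic, and
\[
w=\na^\perp h,\qquad h=\mathcal O(1)\ \text{ and }\ \na h=\mathcal O(|x|^{-2})\ \text{ as }|x|\to\infty.
\]
In terms of $h$, \eqref{boundary} says that $h+\psi_j$ equals a constant $c_j$ on $\pd B_j$, and that $\oint_{\pd B_j}\na h\cdot\hat n\,ds=0$.

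\medskip
{\bf Step 3: the energy estimate.}
Define a Lipschitz function on $\overline\Omega$ by
\[
g(x):=\Big(2-\frac{|x-z_j|}{\e}\Big)\psi_j(x)\quad\text{for }x\in D_j\setminus B_j,\qquad g:=0\quad\text{elsewhere}.
\]
Then $h+g=c_j$ on $\pd B_j$. Green's formula gives, for large $R$,
\[
\int_{\Omega\cap B(0,R)}\na h\cdot\na(h+g)\,dx
=\oint_{\pd B(0,R)}h\,\na h\cdot\hat n\,ds-\sum_{j=1}^nc_j\oint_{\pd B_j}\na h\cdot\hat n\,ds=\mathcal O(R^{-1}).
\]
Letting $R\to\infty$, we get $\int_\Omega|\na h|^2=-\int_\Omega\na h\cdot\na g$, hence $\|\na h\|_{L^2(\Omega)}\leq\|\na g\|_{L^2(\Omega)}$. Finally, $|\na g|\leq3L_j$ on the annulus $D_j\setminus B_j$, whose area is $3\pi\e^2$. Thus
\begin{equation}\label{energy}
\|w\|_{L^2(\Omega)}^2\leq27\pi\,\e^2\sum_{j=1}^nL_j^2,
\end{equation}
and the bound on $L_j$ from Step 1 completes the proof.
\end{proof}

\section{Evolution in time}\label{sect time}

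We now prove Theorem~\ref{main}. By the uniform boundedness principle, and because the $\om_0^k$ are supported in a fixed disk,
\[
M:=\sup_k\big(\|\om_0^k\|_{L^1\cap L^{p_0}}+\|\mu_k\|_{\M}\big)<\infty .
\]
Note that $\|\mu_k\|_{\M}=\sum_j|\g_j^k|$. By \eqref{radii}, the total area of the holes, $|\R^2\setminus\Omega^k|=\pi n_k\e_k^2$, tends to zero.

\subsection{Transport of the vorticity}

The flow $X_t^k$ of the classical solution $u^k$ maps $\overline{\Omega^k}$ onto itself and preserves area, and $\om^k(t,X_t^k(y))=\om_0^k(y)$. So $\om^k(t)$ is bounded and compactly supported, and
\begin{equation}\label{vort}
\|\om^k(t)\|_{L^1\cap L^{p_0}}+\|\mu_k\|_{\M}\leq M\qquad\text{for all }t\geq0 .
\end{equation}
Moreover, for any $\f\in C^1([0,\infty)\times\R^2)$, the change of variables $x=X_t^k(y)$ gives
\begin{equation}\label{transport}
\frac{d}{dt}\int_{\R^2}\theta\,\f\,dx=\int_{\R^2}\theta\,(\pd_t\f+u^k\cdot\na\f)\,dx
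\qquad\text{for }\theta=\om^k\text{ and for }\theta=|\om^k| .
\end{equation}

\subsection{Uniform estimates}

Set $v^k(t):=K*(\om^k(t)+\mu_k)$. At each time $u^k(t)$ solves \eqref{elliptic} with $f=\om^k(t)$. Proposition~\ref{key} and \eqref{radii} therefore give
\begin{equation}\label{split}
u^k=\one_{\Omega^k}v^k+w^k,\qquad
\sup_{t\geq0}\|w^k(t)\|_{L^2(\R^2)}\leq CM\,\frac{\sqrt{n_k}\,\e_k}{d_k}\to0 .
\end{equation}
By Fubini's theorem, Lemma~\ref{kernel}(i) and \eqref{vort}, at every time
\[
\int_{\R^2}|\om^k|\,|u^k|\,dx\leq\big\||K|*|\om^k|\big\|_{\infty}\big(\|\om^k\|_{L^1}+\|\mu_k\|_{\M}\big)+\|\om^k\|_{L^2}\|w^k\|_{L^2}\leq C .
\]
We insert this bound in \eqref{transport}, first with $\theta=\om^k$ and $\f\in C_c^\infty(\R^2)$, then with $\theta=|\om^k|$ and $\f=(1+|x|^2)^{1/2}$. This yields
\begin{gather}
\Big|\int_{\R^2}\big(\om^k(t)-\om^k(s)\big)\f\,dx\Big|\leq C\,|t-s|\,\|\na\f\|_{L^\infty},\label{equi}\\
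\int_{\R^2}|x|\,|\om^k(t,x)|\,dx\leq C(1+t).\label{moment}
\end{gather}

\subsection{Convergence of the vorticity and of the velocity}

Take a countable family of functions $\f\in C_c^\infty(\R^2)$ which is dense in $L^2(\R^2)$. By \eqref{vort}, \eqref{equi}, the Arzel\`a-Ascoli theorem and a diagonal extraction, there is a subsequence along which all the functions $t\mapsto\int\om^k(t)\f$ converge locally uniformly on $\R_+$. Since $\om^k(t)$ is bounded in $L^2$, it converges weakly in $L^2$, for \emph{every} $t\geq0$, to some $\om(t)$. The limit is weakly continuous in $t$, hence measurable. By lower semicontinuity it satisfies \eqref{moment} and $\|\om(t)\|_{L^1\cap L^{p_0}}\leq M$.

For every $t\geq0$ and $q\in[1,p_0]$ we then have
\begin{equation}\label{pointwise}
\int_{\R^2}\big(\om^k(t)-\om(t)\big)\phi\,dx\to0\qquad\text{for all }\phi\in L^{q'}(\R^2).
\end{equation}
Indeed, this holds when $\phi$ is bounded with compact support. If $q>1$, such functions are dense in $L^{q'}$ and we use \eqref{vort}. If $q=1$, replacing $\phi$ by $\phi\one_{B(0,R)}$ changes the integral by at most $C(1+t)\|\phi\|_{L^\infty}/R$, by \eqref{moment}. The integral in \eqref{pointwise} is bounded by $2M\|\phi\|_{L^{q'}}$, so dominated convergence in $t$ proves (b).

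Now define
\[
u(t):=K*(\om(t)+\mu),
\]
and fix $p\in[1,2)$ and $R>0$. By \eqref{pointwise}, $\om^k(t)+\mu_k\rightharpoonup\om(t)+\mu$ weak-$*$ in $\M(\R^2)$ for every $t$. From \eqref{split},
\[
u^k-u=\one_{\Omega^k}(v^k-u)-\one_{\R^2\setminus\Omega^k}\,u+w^k .
\]
At each fixed time, the three terms on the right tend to zero in $L^p(B(0,R))$: the first by Lemma~\ref{kernel}(iii), the second because the area of the holes tends to zero, and the third by \eqref{split}. By Lemma~\ref{kernel}(ii) and \eqref{split}, these three terms and $u$ are bounded in $L^p(B(0,R))$ uniformly in $t$ and $k$. Dominated convergence in $t$ proves (a).

\subsection{The limit equations}

The definition of $u$ gives $\div u(t)=0$ and $\curl u(t)=\om(t)+\mu$ for all $t\geq0$. Also $u(t,x)\to0$ as $|x|\to\infty$, by Lemma~\ref{kernel}(i) and because $\mu$ is supported in $\overline{B(0,R_0)}$.

Let $\f\in C_c^\infty([0,\infty)\times\R^2)$. Integrating \eqref{transport} in time, we obtain
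\[
\int_0^\infty\!\!\int_{\R^2}\om^k(\pd_t\f+u^k\cdot\na\f)\,dx\,dt+\int_{\Omega^k}\om_0^k\,\f(0,\cdot)\,dx=0 .
\]
Take $q=\min(p_0,3)$, so that $q'<2$. By (a), $\pd_t\f+u^k\cdot\na\f$ converges strongly in $L^1(\R_+;L^{q'}(\R^2))$ to $\pd_t\f+u\cdot\na\f$. Together with (b), this gives the limit of the first integral. The second integral tends to $\int_{\R^2}\om_0\,\f(0,\cdot)$, because $\om_0^k\rightharpoonup\om_0$ and
\[
\int_{\R^2\setminus\Omega^k}|\om_0^k|\,dx\leq M\,|\R^2\setminus\Omega^k|^{1/2}\to0 .
\]
We have obtained \eqref{weak}. This proves (c), and Theorem~\ref{main}.\qed

\section{Final remarks}\label{sect final}

\subsection{A weaker condition on the radii}

Theorem~\ref{main} remains true if \eqref{radii} is replaced by
\begin{equation}\label{radii2}
0<\e_k\leq\frac{d_k}4\qquad\text{and}\qquad\frac{\e_k}{d_k}\sqrt{1+\ln n_k}\to0 .
\end{equation}
To see this, return to the notation of Section~\ref{sect fixed}. For $x\in D_j$ and $l\neq j$ we have $|x-z_l|\geq|z_j-z_l|/2$. So \eqref{energy} and Minkowski's inequality give
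\[
\|w\|_{L^2(\Omega)}\leq C\e\Big(\sqrt n\,\|f\|_{L^1\cap L^{p_0}}+\sum_{l=1}^n|\g_l|\Big(\sum_{j\neq l}|z_j-z_l|^{-2}\Big)^{1/2}\Big).
\]
The disks $B(z_j,d/2)$ are disjoint. Comparing areas, the $m$-th nearest center to $z_l$ lies at distance at least $d\sqrt m/3$ from it, so the inner sum is at most $9d^{-2}(1+\ln n)$. In the same way, $n_k\leq(2R_0+1)^2d_k^{-2}$. Hence \eqref{radii2} implies that $\sup_t\|w^k(t)\|_{L^2}\to0$ and $n_k\e_k^2\to0$. These are the only consequences of \eqref{radii} used in Section~\ref{sect time}.

\subsection{Disks on a square grid}

Suppose that disks of radius $\e$ fill the unit square along a regular grid, with gaps of order $\e^\alpha$. For zero circulations, the obstacles are invisible in the limit if $\alpha<1$ \cite{BLM}, whereas they produce an impermeable square if $\alpha>1$ \cite{LM}. The case of nonzero circulations is left aside in both papers. Condition \eqref{radii2} holds for every $\alpha<1$. For disks, the whole range of exponents of \cite{BLM} on the square is therefore covered, with any circulations for which $\mu_k$ converges weak-$*$.

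\end{document}
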